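# Heavy polarons in Fermi superfluids with a self-consistent pairing gap: absence of the orthogonality catastrophe and its return in the BEC limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a static impurity in a three-dimensional Fermi superfluid at the crossover from a Bose–Einstein condensate (BEC) to a Bardeen–Cooper–Schrieffer (BCS) superfluid. Earlier functional determinant calculations held the pairing gap fixed and found numerically that it prevents Anderson's orthogonality catastrophe (OC). Here we let a real order parameter adjust self-consistently to the impurity. For a bounded short-range potential of any strength, magnetic or not, we prove that the number of quasiparticles dressing the impurity is bounded uniformly in the volume and the ultraviolet cutoff. The polaron residue has a uniform positive lower bound for every non-magnetic impurity and for a wide class of magnetic ones. Self-consistency reverses the behavior in the BEC limit. For an impurity that does not bind a pair, the fixed-gap residue tends to one, whereas the self-consistent residue obeys $\ln Z\simeq-(k_Fa_I)^2/(4\sqrt{3\pi k_Fa})$. Here $a$ and $a_I$ are the fermion–fermion and impurity–pair scattering lengths.

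## I. Introduction

Whether an impurity forms a quasiparticle depends on how strongly it rearranges its medium. A static impurity in an ideal Fermi gas creates a divergent number of particle-hole pairs, and the ground states with and without it become orthogonal [1]. This OC can be studied exactly with the functional determinant approach (FDA) [2].

Wang, Liu and Hu extended the FDA to a BCS superfluid and found numerically that the pairing gap restores a finite polaron residue [3,4]. The method has since been applied to Rydberg impurities [5], and a related gap mechanism has been used to describe recoil [6]. The calculations of Refs. [3,4] keep the order parameter at its bulk value $\Delta_0$. For non-magnetic scattering this was justified by Anderson's theorem. For magnetic scattering, a self-consistent treatment was left open.

Self-consistency could undo the protection. The deformation $\Delta(\mathbf r)-\Delta_0$ is itself a perturbation of the quasiparticles, and neither its size nor its range is known in advance. Self-consistent profiles near defects have been computed numerically [7]. Rigorous work has treated weak, slowly varying fields, either near the critical temperature [8] or at low density [9]. To our knowledge, the residue of a strong impurity with a self-consistent gap has not been determined or bounded.

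This work has two aims. First, we prove that the OC remains absent with a self-consistent gap, at every point of the crossover. The proof rests on an identity that writes the mean-field energy as a single square.

Second, we show that the fixed-gap approximation fails qualitatively in the BEC limit. There, Ref. [3] found a residue approaching one. The self-consistent residue instead vanishes, following the bosonic OC law that Guenther *et al.* obtained from a coherent-state ansatz for bosons [10]. We derive that law from the fermionic theory with controlled errors.

Section II sets up the formalism and Section III gives the results. Section IV comments on experiments, and Section V discusses the limitations. Two appendices contain the longer estimates.

## II. Formalism

### A. Heavy impurity in a self-consistent BCS superfluid

We set $\hbar=1$ and work at zero temperature in a periodic cube of volume $\mathcal V=L^3$. The contact interaction is regularized on a cubic lattice of spacing $b$ with $M$ sites, and $\xi_{\mathbf k}=k^2/2m-\mu$ in the first Brillouin zone. Spatial integrals stand for $b^3\sum_{\mathbf r}$.

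The bulk values $\mu$ and $\Delta_0>0$ follow from the usual gap and number equations at scattering length $a$ and density $n=k_F^3/3\pi^2$. We define the operators

$$E=\sqrt{\xi^2+\Delta_0^2},\qquad \gamma_0=\frac12\Big(1-\frac{\xi}{E}\Big),\qquad \alpha_0=\frac{\Delta_0}{2E},$$

and the numbers

$$\frac1g=\frac1{\mathcal V}\sum_{\mathbf k}\frac1{2E_{\mathbf k}},\qquad \nu=\frac1{\mathcal V}\sum_{\mathbf k}\alpha_0(\mathbf k)^2 .\tag{1}$$

The first relation renormalizes the attraction $-g$. As in Ref. [3], we omit the Hartree term, which vanishes with $g$ as $b\to0$.

The impurity acts through continuous potentials with $|V_\sigma(\mathbf r)|\le v(1+k_Fr)^{-6}$, where $v$ is arbitrary. This includes the soft-core van der Waals potential of Ref. [3]. We write $h_\sigma=\xi+V_\sigma$.

Switching on the impurity conserves $N_\uparrow-N_\downarrow=0$. A paired state in this sector is a Slater determinant of $M$ Nambu fermions, described by a projector $\Gamma$ of rank $M$. The state and the Bogoliubov–de Gennes Hamiltonian are

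$$\Gamma=\begin{pmatrix}\gamma_\uparrow&\alpha\\ \alpha^T&1-\gamma_\downarrow\end{pmatrix},\qquad H=\begin{pmatrix}h_\uparrow&-\Delta(\mathbf r)\\-\Delta(\mathbf r)&-h_\downarrow\end{pmatrix}.$$

We take $\Gamma$ and $\Delta(\mathbf r)$ real, with no condition on the sign of $\Delta$. Section III C shows that this is no restriction for a non-magnetic impurity. The condition $\Gamma^2=\Gamma$ gives

$$\alpha\alpha^T=\gamma_\uparrow-\gamma_\uparrow^2,\qquad \alpha^T\alpha=\gamma_\downarrow-\gamma_\downarrow^2 .\tag{2}$$

The mean-field energy is

$$F_V(\Gamma,\Delta)={\rm Tr}\,H\Gamma+{\rm Tr}\,h_\downarrow+\frac1g\int\Delta^2 .\tag{3}$$

By a *ground state* we mean a minimizer over both arguments, which exists because the problem is finite-dimensional and coercive in $\Delta$. Then $\Gamma$ fills the $M$ lowest levels of $H$, and $\Delta(\mathbf r)=g\,\alpha(\mathbf r,\mathbf r)$. The energy is unchanged under $(\alpha,\Delta)\to(-\alpha,-\Delta)$, so we choose $\int\Delta\ge0$. The uniform state $\Gamma_0$ is built from $\gamma_0$ and $\alpha_0$.

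For operators, $\|\cdot\|$ is the Hilbert–Schmidt norm and $\|\cdot\|_{\rm op}$ is the operator norm. For functions, $\|\cdot\|_p$ is the $L^p$ norm. The positive constants $C$ and $c$ may depend on $m,\mu,\Delta_0$ and $v$. **They are independent of $L$ and $b$** for all large $L$ and small $b$.

### B. Functional determinant and polaron residue

Let $\Psi_0$ and $\Psi$ be the many-body states of $\Gamma_0$ and $\Gamma$. We apply the FDA with the self-consistent $H$ as the final Hamiltonian. The spectral function then has a $\delta$-function peak at its lower edge $E_a=F_V(\Gamma,\Delta)-F_0(\Gamma_0,\Delta_0)$, to which $\Psi$ contributes the residue $Z=|\langle\Psi_0|\Psi\rangle|^2$.

Choose an orthonormal basis $u_j$ of the range of $\Gamma_0$ with $\Gamma_0\Gamma u_j=\cos^2\theta_j\,u_j$ and $0\le\theta_j\le\pi/2$. Then

$$Z=\prod_j\cos^2\theta_j,\qquad N\equiv\|\Gamma-\Gamma_0\|^2=2\sum_j\sin^2\theta_j .\tag{4}$$

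Here $N$ is the mean number of Bogoliubov quasiparticles in the dressing cloud. The OC is the divergence of $N$ with system size, which forces $Z\le e^{-N/2}$ to zero. In the opposite direction, $\ln x\le x-1$ gives

$$-\ln Z\le \frac{N}{2\min_j\cos^2\theta_j}.\tag{5}$$

To control the largest angle, let $J$ be a Nambu Pauli matrix $\pm\tau_x$ or $\pm\tau_z$. Suppose that $\langle w,Jw\rangle\le0$ for all $w$ in the range of $1-\Gamma$. Splitting $u_j=\Gamma u_j+(1-\Gamma)u_j$ gives

$$\langle u_j,Ju_j\rangle\le 2\cos\theta_j\sin\theta_j+\cos^2\theta_j\le3\cos\theta_j .\tag{6}$$

### C. An exact energy identity

Write $\Delta=\Delta_0\psi$ and $\psi=1+\varphi$. For any pair $(\Gamma,\Delta)$, define the energy stored in the medium and a remainder operator,

$$W=F_0(\Gamma,\Delta)-F_0(\Gamma_0,\Delta_0),\qquad X=\Gamma-\Gamma_0-\alpha_0\varphi\,\tau_x .$$

They are related exactly by

$$W=\|E^{1/2}X\|^2 .\tag{7}$$

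To see this, put $R=1-2\Gamma$ and $H_\Delta=\xi\tau_z-\Delta\tau_x$, so that $-2X=R-E^{-1}H_\Delta$. Since $R^2=1$ and ${\rm Tr}\,H_\Delta=0$,

$$\|E^{1/2}X\|^2={\rm const}+{\rm Tr}\,H_\Delta\Gamma+\tfrac14{\rm Tr}\,E^{-1}H_\Delta^2 .$$

Both diagonal blocks of $H_\Delta^2$ equal $\xi^2+\Delta^2$. By Eq. (1), the last term is therefore $g^{-1}\int\Delta^2$ plus a constant. The two sides of Eq. (7) thus differ by a constant, and both vanish in the uniform state.

Equation (7) is a quantitative version of the trace inequalities that establish uniform pairing in the attractive Hubbard model [11]. The blocks of $X$ are

$$X_{11}=\gamma_\uparrow-\gamma_0,\quad X_{22}=\gamma_0-\gamma_\downarrow,\quad X_{12}=\alpha-\alpha_0\psi,\quad X_{21}=\alpha^T-\alpha_0\psi .$$

Expand $\psi=\mathcal V^{-1/2}\sum_{\mathbf q}\psi_{\mathbf q}e^{i\mathbf q\cdot\mathbf r}$, and minimize the two off-diagonal terms of Eq. (7) over each matrix element of $\alpha$. This yields

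$$W\ge\sum_\sigma\|E^{1/2}(\gamma_\sigma-\gamma_0)\|^2+\sum_{\mathbf q}s(\mathbf q)|\psi_{\mathbf q}|^2,\tag{8}$$

$$s(\mathbf q)=\frac{\Delta_0^2}{\mathcal V}\sum_{\mathbf k}\frac{(E_{\mathbf k+\mathbf q}-E_{\mathbf k})^2}{4E_{\mathbf k}E_{\mathbf k+\mathbf q}(E_{\mathbf k}+E_{\mathbf k+\mathbf q})}.$$

Equality holds when $\alpha_{\mathbf{kk}'}=\Delta_{\mathbf{kk}'}/(E_{\mathbf k}+E_{\mathbf k'})$. With $K^2=100m(|\mu|+\Delta_0)$, Appendix A shows that

$$s(\mathbf q)\ge c_0\,\frac{m\Delta_0^2}{K}\min(q^2,K^2),\tag{9}$$

where $c_0>0$ is a numerical constant.

## III. Results

### A. Size of the dressing cloud

**Result 1.** *At every point of the crossover and for any potentials $V_\uparrow,V_\downarrow$ as above, every ground state satisfies*

$$N+\int|\Delta(\mathbf r)-\Delta_0|^2\le C .\tag{10}$$

We first bound the left side in terms of $W$ for an arbitrary real pair $(\Gamma,\Delta)$. Only afterwards do we use minimality to bound $W$.

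*Short wavelengths.* Split $\psi=\psi_<+\psi_>$ at $q=K$, and let $\bar\psi\ge0$ be the spatial average. We regard $\psi_<$ as a trigonometric polynomial on the continuous torus. Equations (7)–(9) give

$$\|X\|^2+\|\nabla\psi_<\|_2^2+\|\psi_>\|_2^2\le CW .$$

For any function $f$ we have $\|\alpha_0f\|^2=\nu\|f\|_2^2$. Hence

$$\alpha=\alpha_0\psi_<+\eta,\qquad \eta=X_{12}+\alpha_0\psi_>,\qquad \|\eta\|^2\le CW .$$

Equation (2) implies $\|\alpha\|_{\rm op}\le1/2$, so $\|\alpha_0\psi_<\|_{\rm op}\le1/2+\|\eta\|$. The diagonal matrix element at $\mathbf k=0$ then gives $\bar\psi^2\le C(1+W)$. In three dimensions, $\mathcal V^{-1}\sum_{0<q\le K}q^{-2}\le CK$, so the Cauchy–Schwarz inequality gives

$$\|\psi_<\|_\infty^2\le C(1+W).\tag{11}$$

*Amplitude.* Substituting the decomposition of $\alpha$, we have

$$Y\equiv\alpha\alpha^T-\alpha_0^2=\alpha_0(\psi_<^2-1)\alpha_0+\eta\alpha^T+\alpha_0\psi_<\eta^T .\tag{12}$$

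By Eq. (2), also $Y=(\frac12-\gamma_\uparrow)X_{11}+X_{11}(\frac12-\gamma_0)$, so $\|Y\|\le\|X_{11}\|$. The first term on the right of Eq. (12) therefore has norm at most $C(W^{1/2}+W)$. Its squared norm is

$$\sum_{q\le2K}|(\psi_<^2-1)_{\mathbf q}|^2\,\frac1{\mathcal V}\sum_{\mathbf k}\alpha_0(\mathbf k)^2\alpha_0(\mathbf k+\mathbf q)^2\ge c\,\|\psi_<^2-1\|_2^2 .$$

Thus $\|\psi_<^2-1\|_2^2\le C(W+W^2)$.

*Sign.* It remains to exclude large regions where $\psi\approx-1$. For real $x$ and $y\ge0$,

$$(x-1)^2\le4(x^2-1)^2+144(x-y)^6 .$$

For $x\ge-1/2$ the first term suffices. For $x<-1/2$, use $|x-1|\le3|x-y|$ and $|x-y|\ge1/2$.

We set $x=\psi_<$ and $y=\bar\psi$ and integrate. The Sobolev inequality $\|\psi_<-\bar\psi\|_6\le C\|\nabla\psi_<\|_2$ has a constant independent of $L$ by scaling. Since $N\le2\|X\|^2+4\nu\|\varphi\|_2^2$, we obtain

$$N+\|\varphi\|_2^2\le C(W+W^3).\tag{13}$$

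*Energy.* A ground state satisfies $F_V(\Gamma,\Delta)\le F_V(\Gamma_0,\Delta_0)$. In terms of the positive and negative parts of $V_\sigma=V_\sigma^+-V_\sigma^-$, this implies

$$W\le\sum_\sigma{\rm Tr}\,V_\sigma(\gamma_0-\gamma_\sigma)\le Cv+\sum_\sigma{\rm Tr}\,V_\sigma^-\gamma_\sigma .\tag{14}$$

Appendix A shows that, for every $p\ge K$,

$$ {\rm Tr}\,V_\sigma^-\gamma_\sigma\le Cv\Big(p^3+\frac{1+W}{p}\Big),\tag{15}$$

with $C$ independent of $v$ and $p$. Taking $p$ large gives $W\le C+W/2$. Together with Eq. (13), this proves Result 1.

### B. Magnetic impurity

Result 1 rules out the OC for any magnetic impurity. By Eq. (4), at most $N$ angles exceed $\pi/4$. Since $1-x\ge4^{-x}$ for $0\le x\le1/2$, all the remaining angles together contribute a factor of at least $2^{-N}$ to $Z$.

Each angle describes one pair of quasiparticles that is either present or absent. Consequently, a state obtained from $\Psi$ by adding at most $N$ pairs carries a weight of at least $2^{-N}$ in $\Psi_0$, however large the system is. We can often show that $\Psi$ itself has finite weight.

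**Result 2.** *Every ground state has $Z\ge c>0$ in either of the following cases: (i) $\mu<0$ and $h_\uparrow,h_\downarrow>0$; (ii) $v$ is sufficiently small, at any $\mu$.*

Case (i) covers, for $\mu<0$, all repulsive potentials and all attractive ones whose single-fermion levels lie above $\mu$. It requires no relation between $V_\uparrow$ and $V_\downarrow$.

For (i) we use the mechanism of the Davis–Kahan $\tan2\theta$ theorem [12]. For every $\Delta(\mathbf r)$,

$$\{\tau_z,H\}=2\,{\rm diag}(h_\uparrow,h_\downarrow)>0 .$$

Thus $H$ has no zero mode. Scaling $\Delta$ to zero shows that it has exactly $M$ negative levels, so $1-\Gamma$ projects on the positive ones.

Let $H_+$ and $B$ be the compressions of $H$ and $\tau_z$ to this positive subspace. Then $H_+>0$ and $\{B,H_+\}>0$. Taking expectation values in eigenvectors of $B$ shows that $B>0$, so Eq. (6) applies with $J=-\tau_z$. Because $-\Gamma_0\tau_z\Gamma_0=(\xi/E)\Gamma_0$,

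$$\cos\theta_j\ge\frac{|\mu|}{3\sqrt{\mu^2+\Delta_0^2}} .$$

Equations (5) and (10) now give $Z\ge c$.

For (ii), Eqs. (14) and (15) with $p=K$ give $W\le Cv$ at small $v$. Then $Z\ge1-N/2\ge1-Cv$ by Eq. (13).

### C. Non-magnetic impurity

**Result 3.** *Let $V_\uparrow=V_\downarrow$. At every point of the crossover and for any impurity strength, there is a ground state with $\alpha\ge0$ as an operator. It also minimizes the energy among complex states, and it has $Z\ge c>0$.*

We use a mean-field version of Lieb's spin-reflection argument [13]. Allow $\Gamma$ to be complex, with diagonal blocks $\gamma_\uparrow$ and $1-\gamma_\downarrow$. After minimization over $\Delta$, its energy is

$$\sum_\sigma{\rm Tr}\,h\gamma_\sigma-g\int|\alpha(\mathbf r,\mathbf r)|^2 .$$

Put $\alpha_\sigma=(\gamma_\sigma-\gamma_\sigma^2)^{1/2}$. These are the operators $(\alpha\alpha^\dagger)^{1/2}$ and $(\alpha^\dagger\alpha)^{1/2}$, so the polar decomposition gives

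$$|\alpha(\mathbf r,\mathbf r)|^2\le\alpha_\uparrow(\mathbf r,\mathbf r)\,\alpha_\downarrow(\mathbf r,\mathbf r)\le\tfrac12\sum_\sigma\alpha_\sigma(\mathbf r,\mathbf r)^2 .$$

The energy of $\Gamma$ is therefore at least the average energy of the two rank-$M$ projectors

$$\begin{pmatrix}\gamma_\sigma&\alpha_\sigma\\ \alpha_\sigma&1-\gamma_\sigma\end{pmatrix},\qquad\sigma=\uparrow,\downarrow .$$

Hence some unrestricted minimizer has $\Delta(\mathbf r)\ge0$. Its $H$ is real, so a real projector attains the same energy. Symmetrizing that projector once more gives a real minimizer with $\alpha\ge0$ and $\gamma_\uparrow=\gamma_\downarrow=\gamma$.

For this state, the range of $1-\Gamma$ consists of the vectors $w=(\sqrt{1-\gamma}\,f,-\sqrt\gamma\,f)$. They satisfy $\langle w,\tau_xw\rangle=-2\langle f,\alpha f\rangle\le0$. Equation (6) with $J=\tau_x$, together with $\Gamma_0\tau_x\Gamma_0=(\Delta_0/E)\Gamma_0$, gives

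$$3\cos\theta_j\ge\langle u_j,(\Delta_0/E)u_j\rangle .\tag{16}$$

We must still show that a vector with a large angle cannot escape to high momenta. Let $P^\perp$ project on $k>p$, with $p\ge K$. Since $\mathcal V^{-1}\sum_{k>p}\alpha_0^2\le C/p$, Eqs. (7) and (10) give $\|P^\perp(\Gamma-\Gamma_0)\|^2\le C/p$. We fix $p$, independently of $L$ and $b$, so that this norm is at most $1/4$.

The projector $P^\perp$ commutes with $\Gamma_0$, and $\Gamma_0(\Gamma_0-\Gamma)u_j=\sin^2\theta_j\,u_j$. Therefore $\|P^\perp u_j\|\le1/2$ whenever $\theta_j\ge\pi/4$. For these angles, Eq. (16) gives

$$\cos\theta_j\ge\frac{\Delta_0}{4\max_{k\le p}E_{\mathbf k}} .$$

Equations (5) and (10) complete the proof.

### D. BEC limit

A tightly bound pair has mass $2m$ and feels the potential $U=V_\uparrow+V_\downarrow$. We assume that $U$ does not bind a pair, even marginally. That is, for some $\delta>0$,

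$$-(1-\delta)\frac{\nabla^2}{4m}+U\ge0\quad\text{on }\mathbb R^3 .\tag{17}$$

This holds for every repulsive impurity. Let $f$ be the solution of $(-\nabla^2/4m+U)f=0$ that tends to one at infinity. The impurity–pair scattering length is $a_I=(m/\pi)\int Uf$.

**Result 4.** *Fix $n$ and $V_\sigma$ obeying Eq. (17), and take $L\to\infty$ and $b\to0$ first. As $k_Fa\to0^+$, every ground state satisfies*

$$\ln Z=-\frac{(k_Fa_I)^2}{4\sqrt{3\pi k_Fa}}+o\big((k_Fa)^{-1/2}\big).\tag{18}$$

*For the same potentials with the gap held at $\Delta_0$, the residue is $1-O((k_Fa)^2)$.*

The proof is in Appendix B. The two predictions differ because the relevant response is collective. Breaking a pair costs an energy of order $1/(ma^2)$, so a fixed-gap medium becomes rigid. The self-consistent condensate instead becomes soft, and its deformation $\varphi\approx-a_Ie^{-\kappa r}/r$ extends over a length $\kappa^{-1}=(16\pi an)^{-1/2}$ that diverges.

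Result 4 includes non-magnetic impurities, so Anderson's theorem does not justify a fixed gap in this regime. Equation (18) agrees with Eq. (14) of Ref. [10], evaluated at boson density $n/2$ and the mean-field boson scattering length $2a$.

The reduction of BCS theory to a Gross–Pitaevskii description is known [9,14]. The theorem of Ref. [9], however, concerns the leading energy in weak, slowly varying fields. Here the potential is strong on the condensate energy scale, and $Z$ is fixed by a subleading term of the energy.

## IV. Experimental realization

The residue can be accessed through the weight of the radio-frequency line or through Ramsey interferometry, for example in the $^6$Li–$^{133}$Cs mixture proposed in Ref. [3]. The clearest signature of self-consistency would be a polaron line that fades deep on the BEC side, where a fixed gap predicts that it takes all the weight.

Equation (18) is proved when the pair is much smaller than the range of the impurity potential. Experiments near a broad resonance usually have the opposite ordering. We expect the same trend there, with $a_I$ replaced by the three-body impurity–dimer scattering length, but we have not proved this.

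## V. Discussions and applications

We have shown that the suppression of the OC by pairing does not depend on freezing the order parameter. The dressing cloud is finite at every point of the crossover, in the thermodynamic and zero-range limits. The gap alone does not set the residue, however: in the BEC limit the gap diverges while the residue vanishes for $a_I\neq0$.

Equation (13) does not use minimality. It therefore also excludes the OC for real excited solutions with bounded $W$. It can also be used to check numerical solutions, since it limits how far the order parameter can deviate at a given energy.

Several limitations remain.

- All statements concern static mean-field states. They do not include quantum phase fluctuations or the time dependence of $\Delta$ after a quench.
- For magnetic impurities we minimize over real order parameters. Outside the cases of Result 2, we prove that the cloud is finite, but we do not exclude that an individual angle reaches $\pi/2$ and makes the lowest line dark.
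- Our constants are not sharp as $\Delta_0\to0$, so they do not determine the power laws found numerically in Ref. [3].

## Appendix A: Two uniform estimates

*Proof of Eq. (9).* Let $\epsilon_K=K^2/2m$, and take $KL$ large and $Kb$ small. The choice of $K$ ensures $|E_{\mathbf k}-k^2/2m|\le\epsilon_K/50$. All terms in $s(\mathbf q)$ are nonnegative, so we may keep any subset.

For $q\le6K$, keep $K\le k\le2K$ with $\mathbf k\cdot\mathbf q\ge kq/2$. There $dE/d\xi\ge1/\sqrt2$, so $E_{\mathbf k+\mathbf q}-E_{\mathbf k}\ge Kq/(2\sqrt2\,m)$. Both energies are at most $65\epsilon_K$, and the region has momentum-space volume of order $K^3$. This gives a numerical constant times $m\Delta_0^2q^2/K$.

For $q>6K$, keep $k\le2K$. Then $E_{\mathbf k+\mathbf q}\ge2E_{\mathbf k}$, and each term is at least $1/(24E_{\mathbf k})$. This gives a numerical constant times $m\Delta_0^2K$.

*Proof of Eq. (15).* Put $V=V_\uparrow^-$, so that $\|V\|_1+\|V\|_\infty\le Cv$. Let $P$ project on $k\le p$. Using $0\le\gamma_\uparrow\le1$ and $\gamma_\uparrow=\gamma_\uparrow^2+\alpha\alpha^T$,

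$$ {\rm Tr}\,V\gamma_\uparrow\le2\,{\rm Tr}\,VP+2\|V^{1/2}P^\perp\gamma_\uparrow\|^2+2\|V^{1/2}P^\perp\alpha\|^2 .$$

The first term is at most $Cvp^3$. In the others, insert $\gamma_\uparrow=\gamma_0+X_{11}$ and $\alpha=\alpha_0\psi_<+\alpha_0\psi_>+X_{12}$. With $\nu_p=\mathcal V^{-1}\sum_{k>p}\alpha_0^2\le C/p$, the pieces obey

$$\|V^{1/2}P^\perp\gamma_0\|^2\le\nu_p\|V\|_1,\qquad \|V^{1/2}P^\perp\alpha_0\psi_<\|^2\le\nu_p\|V\|_1\|\psi_<\|_\infty^2,$$

$$\|V^{1/2}P^\perp\alpha_0\psi_>\|^2\le\nu_p\|V\|_\infty\|\psi_>\|_2^2,\qquad\|V^{1/2}P^\perp X\|^2\le C\|V\|_\infty W/p^2 .$$

Equation (11) and $\|\psi_>\|_2^2\le CW$ finish the estimate. For spin down, replace $\alpha$ by $\alpha^T$.

## Appendix B: The residue in the BEC limit

Here lengths are measured in units of $k_F^{-1}$, and all constants are also independent of $a$. We drop terms that vanish as $L\to\infty$ and $b\to0$ at fixed $a$. In that limit the average of $\varphi$ vanishes by Result 1, and lattice sums of band-limited functions become integrals. A smooth cutoff on the scale $L$ transfers Eq. (17) to the torus with an error $O(L^{-2})$.

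### 1. Scales

The bulk equations give $|\mu|=1/(2ma^2)$, $\nu=n/2$ and $\Delta_0^2=8\pi\nu/(m^2a)$, each up to a factor $1+O(a^3)$. To the same accuracy $E=\xi$. Hence

$$E\ge ca^{-2},\qquad \|\alpha_0\|_{\rm op}=O(a^{3/2}),\qquad \|\gamma_0\|_{\rm op}=O(a^3).$$

Define $\mu_B=2\pi an/m$. Direct integration gives, again up to factors $1+O(a^3)$,

$$s(\mathbf q)=\frac{2\nu}{ma^2}\Big(\sqrt{1+q^2a^2/4}-1\Big),\qquad\int\frac{d^3k}{(2\pi)^3}E\,\alpha_0^4=\frac{\nu\mu_B}{4}.\tag{B1}$$

We now split $\psi$ at $Q=a^{-2/3}$ instead of $K$. Below $Q$, $s(\mathbf q)=(\nu q^2/4m)[1+O(a^{2/3})]$. Above $Q$, Eq. (9) gives $s\ge cQ^2$. As in Section III A, it follows that

$$\|X\|\le CaW^{1/2},\qquad \|\varphi_>\|_2+\|\eta\|\le Ca^{2/3}W^{1/2},$$

$$\|\varphi_<\|_6\le CW^{1/2},\qquad \|\varphi_<\|_\infty\le Ca^{-1/3}W^{1/2}.\tag{B2}$$

### 2. Interaction energy

Write $\alpha=\psi_<\alpha_0+(X_{21}^T+\varphi_>\alpha_0)$. The term in parentheses has norm at most $Ca^{2/3}W^{1/2}$. The first term contributes exactly $\nu\int V_\uparrow\psi_<^2$ to ${\rm Tr}\,V_\uparrow\alpha\alpha^T$. The cross terms are controlled by $\|V_\uparrow\psi_<\|_2\le C(1+W^{1/2})$, and ${\rm Tr}\,|V_\uparrow|\gamma_\uparrow^2\le C(a^3+a^2W)$. Treating spin down in the same way, we find

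$$F_V(\Gamma,\Delta)-F_0(\Gamma_0,\Delta_0)=W+\nu\int U\psi_<^2+O\big(a^{2/3}(1+W)\big).\tag{B3}$$

Comparison of a ground state with $(\Gamma_0,\Delta_0)$ gives

$$W+\nu\int U(2\varphi_<+\varphi_<^2)\le Ca^{2/3}(1+W).$$

By Eqs. (8), (17) and (B2), the left side is at least $(\delta-Ca^{2/3})W-CW^{1/2}$. Hence $W\le C$.

The same comparison applies to the fixed-gap state, for which $\varphi=0$. There $N=\|X\|^2=O(a^2)$, which proves the last statement of Result 4.

### 3. Lower bound

Equation (2) can be written as $X_{11}=Y+\gamma_0X_{11}+X_{11}\gamma_\uparrow$. Since $\|\gamma_\uparrow\|_{\rm op}=O(a)$,

$$\|E^{1/2}X_{11}\|=[1+O(a)]\,\|E^{1/2}Y\| .\tag{B4}$$

By Eq. (B2), $\|\alpha_0\psi_<\|_{\rm op}=O(a^{7/6})$ and $\|\alpha\|_{\rm op}=O(a^{2/3})$. The last two terms of Eq. (12) therefore have norm $O(a^{4/3})$.

Project $E^{1/2}Y$ from the left on $k\le\rho/a$, with $\rho$ large and fixed. Those two terms then contribute $O(\rho a^{1/3})$ to its norm. In the remaining term, $\alpha_0(\mathbf k+\mathbf q)/\alpha_0(\mathbf k)\to1$ uniformly for $q\le2Q$. The integral in Eq. (B1) converges at large $ka$, so for any $\varepsilon>0$ we can choose $\rho$ such that, for small $a$,

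$$\sum_\sigma\|E^{1/2}(\gamma_\sigma-\gamma_0)\|^2\ge(1-\varepsilon)\frac{\nu\mu_B}{2}\|\psi_<^2-1\|_2^2-C_\varepsilon a^{2/3}.$$

Next we use the pointwise inequality

$$|(\psi^2-1)^2-4\varphi^2|\le\varepsilon\varphi^2+C_\varepsilon\varphi^6\tag{B5}$$

and $\mu_B\|\varphi_<\|_6^6=O(a)$. Equations (8) and (B3) become

$$E_a\ge\nu G[\varphi_<]-C\varepsilon a\|\varphi_<\|_2^2-C_\varepsilon a^{2/3},\tag{B6}$$

$$G[\varphi]=\int\Big[\frac{|\nabla\varphi|^2}{4m}+U(1+\varphi)^2+2\mu_B\varphi^2\Big].$$

### 4. Upper bound

Let $D=-\nabla^2/4m+U+2\mu_B$. By Eq. (17), $D\ge-\delta\nabla^2/4m+2\mu_B$. The minimizer of $G$ is $\varphi_*=-D^{-1}U$, and

$$G[\varphi]=G[\varphi_*]+\langle\varphi-\varphi_*,D(\varphi-\varphi_*)\rangle .\tag{B7}$$

From $\langle\varphi_*,D\varphi_*\rangle=-\int U\varphi_*\le C\|\nabla\varphi_*\|_2$, we find that $\|\nabla\varphi_*\|_2$ and $\mu_B\|\varphi_*\|_2^2$ are bounded. The equation for $\varphi_*$ then bounds $\|\nabla^2\varphi_*\|_2$. Removing the Fourier components above $Q$ thus raises $G$ by only $O(Q^{-2})$.

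Take $\psi=1+\varphi_{*<}$ and $\alpha_{\mathbf{kk}'}=\Delta_0\psi_{\mathbf{kk}'}/(E_{\mathbf k}+E_{\mathbf k'})$. Then $\|E^{1/2}X_{12}\|\le C$ and $\|\psi\|_\infty\le Ca^{-1/3}$, so $\|X_{12}\|$ and $\|\alpha\|_{\rm op}$ are $O(a)$. We may therefore set

$$\gamma_\uparrow=\gamma_\downarrow=\tfrac12\big(1-\sqrt{1-4\alpha^2}\big).$$

This defines a real projector of rank $M$ for which Eq. (8) is an equality, and Eq. (B4) again holds.

In Eq. (12) we now have $\eta=X_{12}$. Since $\|E^{1/2}\alpha_0\|_{\rm op}=O(a^{1/2})$, the last two terms contribute only $O(a)$ to $\|E^{1/2}Y\|$. Equations (B1) and (B5) show that $W\le C$ for this trial state. Equation (B3) then gives

$$E_a\le\nu G[\varphi_*]+C\varepsilon a\|\varphi_*\|_2^2+C_\varepsilon a^{2/3}.\tag{B8}$$

### 5. Residue

Combining Eqs. (B6)–(B8) with $D\ge2\mu_B$ yields

$$\|\varphi_<-\varphi_*\|_2^2\le C\varepsilon\big(\|\varphi_<\|_2^2+\|\varphi_*\|_2^2\big)+C_\varepsilon a^{-1/3}.\tag{B9}$$

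In infinite space, with $\kappa^2=8m\mu_B=16\pi an$, the Fourier transform of $\varphi_*$ is

$$\hat\varphi_*(\mathbf q)=-\frac{4m}{q^2+\kappa^2}\int U(1+\varphi_*)\,e^{-i\mathbf q\cdot\mathbf r}.$$

As $a\to0$, the gradient of $\varphi_*$ stays bounded in $L^2$. Any weak limit of $1+\varphi_*$ solves the zero-energy scattering equation, whose solution $f$ is unique by Eq. (17). Local compactness and the decay of $U$ give $U(1+\varphi_*)\to Uf$ in $L^1$. Rescaling $\mathbf q$ by $\kappa$ and using dominated convergence, we obtain

$$\|\varphi_*\|_2^2=\frac{2\pi a_I^2}{\kappa}+o(a^{-1/2}).$$

Since $\varepsilon$ is arbitrary, Eqs. (B2) and (B9) show that $\|\varphi\|_2^2$ has the same asymptotic form.

Finally, $\Gamma-\Gamma_0=X+\alpha_0\varphi\tau_x$ gives $N^{1/2}=(2\nu)^{1/2}\|\varphi\|_2+O(a)$. It also gives $\max_j\sin\theta_j=\|\Gamma-\Gamma_0\|_{\rm op}=O(a^{2/3})$. All angles are therefore small, and Eq. (4) yields

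$$-\ln Z=\frac N2[1+o(1)]=\frac{\pi na_I^2}{\kappa}+o(a^{-1/2}).$$

With $n=k_F^3/3\pi^2$, this is Eq. (18).

## References

[1] P. W. Anderson, Phys. Rev. Lett. **18**, 1049 (1967).

[2] M. Knap, A. Shashi, Y. Nishida, A. Imambekov, D. A. Abanin, and E. Demler, Phys. Rev. X **2**, 041020 (2012).

[3] J. Wang, X.-J. Liu, and H. Hu, *Heavy polarons in ultracold atomic Fermi superfluids at the BEC-BCS crossover: formalism and applications*, arXiv:2202.05363.

[4] J. Wang, X.-J. Liu, and H. Hu, arXiv:2202.05366; J. Wang, AAPPS Bull. **33**, 20 (2023).

[5] *Probing Bardeen-Cooper-Schrieffer pairing and quasiparticle formation in ultracold gases by Rydberg atom spectroscopy*, arXiv:2511.19191.

[6] X. Chen, E. Dizer, E. Ramos Rodríguez, and R. Schmidt, arXiv:2507.15957; E. Ramos Rodríguez, E. Dizer, X. Chen, and R. Schmidt, arXiv:2608.30539.

[7] M. E. Flatté and J. M. Byers, Phys. Rev. B **56**, 11213 (1997); M. I. Salkola, A. V. Balatsky, and J. R. Schrieffer, Phys. Rev. B **55**, 12648 (1997).

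[8] A. Deuchert, *A lower bound for the BCS functional with boundary conditions at infinity*, arXiv:1703.04616.

[9] C. Hainzl and R. Seiringer, *Low density limit of BCS theory and Bose-Einstein condensation of fermion pairs*, arXiv:1105.1100.

[10] N.-E. Guenther, R. Schmidt, G. M. Bruun, V. Gurarie, and P. Massignan, *Mobile impurity in a Bose-Einstein condensate and the orthogonality catastrophe*, arXiv:2004.07166.

[11] V. Bach, E. H. Lieb, and J. P. Solovej, J. Stat. Phys. **76**, 3 (1994).

[12] C. Davis and W. M. Kahan, SIAM J. Numer. Anal. **7**, 1 (1970).

[13] E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989).

[14] P. Pieri and G. C. Strinati, Phys. Rev. Lett. **91**, 030401 (2003).
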